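\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}

\newcommand\cO{\mathcal{O}}
\newcommand\fm{\mathfrak{m}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\bA{\mathbb{A}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\mld{\operatorname{mld}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}

\title{Toroidalization cannot be made nearly flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, birational modifications turn any dominant morphism into a toroidal morphism of nonsingular varieties, and also into an equidimensional toroidal morphism. We show that in general there is no compromise between the two. For every base dimension at least two and every relative dimension, we construct morphisms all of whose nonsingular toroidalizations contract a divisor to a point, and all of whose equidimensional models have arbitrarily small log discrepancies. For cyclic covers of surfaces we show that simultaneous resolution fails along a fixed valuation, even if $\epsilon$-log canonical singularities are allowed on source and target.
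\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much flatness can be added to the weak toroidalization theorem of Abramovich and Karu \cite{AK}, which Abramovich, Denef and Karu \cite{ADK} proved over all fields of characteristic zero. That theorem provides a toroidal model with nonsingular source and target, but does not control the dimension of the fibers. By \cite{AK} there is also an equidimensional toroidal model, but its source has toric singularities of uncontrolled type. The two properties cannot always be achieved together. One may still hope for a weaker combination: a nonsingular model whose fibers jump only moderately in dimension, or an equidimensional model with canonical, or at least uniformly mild, singularities. We rule out both.

A \emph{model} of a dominant morphism is a surjective morphism of normal projective varieties that induces the same extension of function fields. We write $\mld(X)$ for the infimum of the log discrepancies of the exceptional divisors over $X$.

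\begin{theorem}\label{th-main}
Let $m\geq 2$ and $d\geq 0$ be integers, and let $p$ be a prime. There is a surjective morphism $f:X\to B$ of projective varieties over $\QQ$, with $\dim B=m$ and $\dim X=m+d$, and with geometrically integral generic fiber if $d>0$, that has the following property. Let $k$ be a field of characteristic zero, and let $f':X'\to B'$ be any model of $f_k$ with $X'$ log terminal.
\begin{enumerate}
\item If $f'$ is equidimensional, then $\mld(X')\leq 2/p$.
\item If $B'$ is nonsingular, $f'$ is toroidal and $\mld(X')>m/p$, then for each $c=2,\ldots,m$ there is a prime divisor on $X'$ whose image in $B'$ has codimension $c$.
\end{enumerate}
\end{theorem}

\noindent A nonsingular variety of dimension at least two has $\mld=2$. So for $p>m/2$, every toroidalization of $f$ in the sense of \cite{ADK} has a fiber of dimension $\dim X-1$, the largest possible value. In particular, when $d=0$ and $m\geq3$, none of them is semismall. In part (1) the model need not be toroidal, and $B'$ may have arbitrary normal singularities.

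Part (1) has no analogue for Galois covers, because one can divide an equivariant resolution by the group. That moves the singularities to the target. The next theorem shows that they cannot be kept mild on both sides, already for cyclic covers of the plane.

\begin{theorem}\label{th-cyclic}
Let $k$ be a field of characteristic zero, and let $\nu$ be the monomial valuation of $k(x,y)$ with $\nu(x)=\sqrt2-1$ and $\nu(y)=1$. Among the primes $p\leq T$ with $p\equiv\pm1\pmod 8$, all but $O(T^{29/30})$ have the following property.

Let $q$ be an integer with $q^2\equiv 2q+1\pmod p$. Let $B'\to\bA^2$ be a proper birational morphism with $B'$ normal, and let $X'$ be the normalization of $B'$ in $k(x,y)(\sqrt[p]{xy^q})$. Assume that $B'$ and $X'$ are $\QQ$-Gorenstein at the centers of $\nu$ and of its unique extension. Then some divisor centered at one of these two points has log discrepancy less than $p^{-1/30}$.
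\end{theorem}

The closest earlier results concern nonsingular models. Abhyankar \cite{Abh} found cyclic extensions of two-dimensional function fields that are not induced by any finite morphism of nonsingular surfaces. The incompatibility of nonsingularity and equidimensionality for toroidal morphisms is discussed in \cite[Section 8]{AK}. Cutkosky \cite{Cut} gave a generically finite morphism of surfaces that has no finite model with nonsingular source. Theorem~\ref{th-cyclic} strengthens Abhyankar's result, and Theorem~\ref{th-main}(1) strengthens Cutkosky's.

We borrow two ideas from those papers: following a valuation with quadratic irrational slope, and playing different covers of one germ against each other. For Theorem~\ref{th-main} we place \emph{all} monomial covers of exponent $p$ over a single germ. However the base is modified, one of them is then badly singular. For Theorem~\ref{th-cyclic} we take the two lattices of the cover to be a real quadratic ring and a principal ideal in it.

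If alterations of the base are allowed, these obstructions vanish, by the semistable reduction theorem of Adiprasito, Liu and Temkin \cite{ALT}; see also \cite{ATW}. Theorem~\ref{th-main} shows that an alteration is needed even for approximate forms of that theorem.

Our results are obstructions, and they fall short of the central problems of the subject. We prove neither the strong toroidalization conjecture nor the strong factorization conjecture of \cite{AKMW}. For the latter, see \cite{TZ} in dimension three and \cite{AP} for the weighted toric version. We also do not know whether the word ``toroidal'' can be dropped from Theorem~\ref{th-main}(2) when $m\geq 3$.

\section{Notations and definitions}

All fields have characteristic zero, and varieties are geometrically integral. A \emph{modification} is a proper birational morphism. Points of schemes need not be closed.

\subsection{Toroidal morphisms}\label{sec-toroidal}
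We use the definitions of \cite{ADK}. Let
$f':(U_{X'}\subset X')\to(U_{B'}\subset B')$ be toroidal, with $B'$ nonsingular. We need only the following consequence.
\begin{itemize}
\item[$(*)$] There is a normal crossings divisor $D\subset B'$ such that, for every prime divisor $P\not\subset D$, each prime divisor of $X'$ dominating $P$ has multiplicity one in $f'^*P$.
\end{itemize}
Take $D=B'\smallsetminus U_{B'}$. Each boundary divisor of $X'$ either dominates $B'$ or maps into $D$. So a divisor dominating $P$ meets $U_{X'}$, and $f'$ is smooth there.

\subsection{Log discrepancies}\label{sec-discrepancy}
Our reference is \cite{KM}. Let $Y$ be normal and $\QQ$-Gorenstein. For a prime divisor $E$ on a normal modification $g:Y'\to Y$, put
\[ a_Y(E)=1+\operatorname{ord}_E(K_{Y'}-g^*K_Y). \]
The variety $Y$ is \emph{log terminal} if all these numbers are positive. The divisor $E$ is \emph{exceptional} if its center on $Y$ has codimension at least two. Log discrepancies are preserved by smooth pullback and by extension of the ground field. We use two standard assertions.

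\subsubsection{Assertion 1}\label{as-compare}
Let $h:Z\to Y$ be a birational morphism of normal $\QQ$-Gorenstein varieties, or of localizations of such. If $a_Y(F)\geq1$ for every prime divisor $F$ on $Z$, then $a_Z(E)\leq a_Y(E)$ for every divisor $E$ over $Z$.

Indeed $K_Z-h^*K_Y$ is then effective, and its order along $E$ is $a_Y(E)-a_Z(E)$.

\subsubsection{Assertion 2}\label{as-abelian}
A rational map from a log terminal variety to an abelian variety is a morphism.

Indeed the fibers of a resolution of a log terminal variety are rationally chain connected \cite{HM}, so they are contracted in the abelian variety.

\subsection{Monomial covers of a surface germ}\label{sec-germ}
Let $S$ be the spectrum of a two-dimensional regular local ring essentially of finite type over $k$, with regular parameters $x_1,x_2$ and fraction field $K$. Put $N=\ZZ^2$ and $\sigma=\RR_{\geq0}^2$. A nonzero vector $w\in\sigma$ defines a monomial valuation $\nu_w$ of $K$.

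Let $N'\subset N$ have finite index, with dual lattice $M'\supset\ZZ^2$, and put $K_{N'}=K(x^\mu:\mu\in M')$. A fan in $N'$ with support $\sigma$ defines a toric surface over $\bA^2$. Its pullback along $(x_1,x_2):S\to\bA^2$ is a normal surface with function field $K_{N'}$, which we call a \emph{toric model}. Each primitive $w\in N'\cap\sigma$ gives a \emph{toric divisor} $E_w$. Its valuation restricts to $\nu_w$ on $K$.

Now fix a normal modification $S'\to S$ and a vector $\rho\in\sigma$ of irrational slope. There are finitely many primitive $w\in N\cap\sigma$ such that the center of $\nu_w$ on $S'$ is a divisor, and they include $(1,0)$ and $(0,1)$. We call them the \emph{rays of $S'$}. The two consecutive rays $u,v$ that enclose $\rho$ are the \emph{rays adjacent to $\rho$}.

\section{Proof of Theorem \ref{th-main}}

\subsection{Comparison with a toric surface}
We begin by showing that a nontoric modification of a surface germ does no better than a toric one.

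\begin{lem}\label{lem-surface}
In the situation of \ref{sec-germ}, let $Z$ be the normalization of $S'$ in $K_{N'}$, and let $z\in Z$ be the center of the monomial extension of $\nu_\rho$. Assume that $Z$ is $\QQ$-Gorenstein at $z$. Let $u',v'$ be the primitive vectors of $N'$ on the rays adjacent to $\rho$, and let $w=\alpha u'+\beta v'$ be primitive in $N'$, with $\alpha,\beta>0$. Then $z$ is a closed point, $E_w$ has center $z$, and
\[ a_Z(E_w)\leq\alpha+\beta. \]
\end{lem}

\begin{proof}
Since $Z\to S'$ is finite, the toric divisors that appear on $Z$ are exactly those on the rays of $S'$. Let $V$ be the toric model for $N'$ with these rays.

Every prime divisor of $V$ appears on $Z$, so the birational map $Z\dashrightarrow V$ is a morphism. Otherwise its normalized graph would contain a curve contracted on $Z$ and not on $V$, and this curve would be a divisor of $V$ that does not appear on $Z$.

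Let $\partial V$ be the reduced toric boundary. The pair $(V,\partial V)$ is log canonical, $K_V+\partial V$ is Cartier, and the divisors of log discrepancy zero for the pair are the toric ones. A divisor $F$ contracted by $Z\to V$ is not toric, so
\[ a_V(F)\geq a_{(V,\partial V)}(F)\geq1. \]

Next we locate the center of $E_w$. Start from a regular toric model that dominates $V$ and contains $E_w$, and blow up closed points until the result dominates $Z$. At every stage the toric divisors, ordered by slope, form a chain: blowing up a node of the chain inserts a toric divisor, and any other blowup leaves the chain intact. The members of the final chain lying strictly between $u'$ and $v'$ form a connected curve, which is contracted to a closed point of $Z$. This curve contains $E_w$, and also the node at which $\nu_\rho$ is centered. So the point is $z$.

Assertion \ref{as-compare}, applied to $\Spec\cO_{Z,z}\to V$, now gives
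$a_Z(E_w)\leq a_V(E_w)=\alpha+\beta$.
\end{proof}

\subsection{Construction of the morphism}
Fix an elliptic curve $C$ over $\QQ$, and put
\[ B=C^m,\qquad A_0=C^d,\qquad A=B\times A_0. \]
Let $x_1,\ldots,x_m$ be the pullbacks to $B$ of a local parameter at the origin of $C$. Let $\xi$ be the generic point of $\{0\}\times A_0$. Then $R=\cO_{A,\xi}$ is a regular local ring with maximal ideal $\fm=(x_1,\ldots,x_m)$.

\subsubsection{Collecting the monomial covers}
The group $G=\mu_p^m$ acts on $\overline{\QQ}[x_1^{1/p},\ldots,x_m^{1/p}]$. For each lattice $M$ with $\ZZ^m\subset M\subset\frac1p\ZZ^m$, put
\[ \theta_M=\sum_{\mu\in M\cap[0,1)^m}x^\mu. \]
The stabilizer of $\theta_M$ is the annihilator of $M/\ZZ^m$. As $M$ varies, this runs once through all subgroups of $G$. Hence the union $\Theta$ of the orbits of the $\theta_M$ is the $G$-set $\coprod_{H\subset G}G/H$.

The polynomial $F(t)=\prod_{\theta\in\Theta}(t-\theta)$ has coefficients in $\QQ[x_1,\ldots,x_m]$. Let $e$ be its degree and $\delta\neq0$ its discriminant.

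\subsubsection{Making the cover irreducible}
Choose a prime divisor $Q\subset A$ not containing $\xi$, along which the $x_i$ and $\delta$ are units. If $d>0$, take $Q$ of the form $B\times Q_0$. By prime avoidance there is a unit $\gamma\in R$ with a simple zero along $Q$. Put
\[ g=\delta^2x_1/\gamma\in\delta^2\fm,\qquad L=\QQ(A)[t]/(F(t)-g). \]

Along $Q$ the coefficients of $F$ are regular and $g$ has a simple pole. So every root of $F-g$ has order $-1/e$ there, and $F-g$ is irreducible. Extensions of the constant field are unramified along $Q$. Hence $F-g$ stays irreducible over $\overline{\QQ}(A)$ and, when $d>0$, over $\overline{\QQ(B)}(A_0)$.

Let $X$ be the normalization of $A$ in $L$, and let $f:X\to B$ be the projection. Then $X$ is geometrically integral, and so is the generic fiber of $f$ when $d>0$.

\subsection{Splitting the cover}
It suffices to prove the theorem after extending $k$ to its algebraic closure. From now on $k$ is algebraically closed, and $A,B,R,L$ denote the corresponding objects over $k$. Put
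\[ \widetilde K=k(B)(x_1^{1/p},\ldots,x_m^{1/p}), \]
a Galois extension of $k(B)$ with group $G$.

\begin{lem}\label{lem-split}
There is a connected \'etale neighborhood $W\to A$ of $\xi$ such that
\[ L\otimes_{k(A)}k(W)\;\cong\;\prod_{H\subset G}\widetilde K^H\otimes_{k(B)}k(W). \]
\end{lem}

\begin{proof}
Let $R^h$ be the henselization of $R$. The ring $\widetilde R=R^h[x_1^{1/p},\ldots,x_m^{1/p}]$ is regular, local and henselian. Call its maximal ideal $\widetilde\fm$. Its fraction field is Galois over that of $R^h$, with group $G$.

Let $\theta\in\Theta$. Write $\delta=F'(\theta)\eta$ with $\eta\in\widetilde R$, and $g=\delta^2g_0$ with $g_0\in\fm$. By Taylor's formula there is a polynomial $\Phi$ over $\widetilde R$ such that
\[ F(\theta+\delta s)-g=F'(\theta)\,\delta\,\bigl(s+\eta s^2\Phi(s)-\eta g_0\bigr). \]
Modulo $\widetilde\fm$ the last factor has the simple root $s=0$. By Hensel's lemma, $F-g$ has a unique root $\theta^*$ in $\theta+\delta\widetilde\fm$.

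If $\theta_1\neq\theta_2$, then $\theta_1-\theta_2$ divides $\delta$, so $\theta_1^*-\theta_2^*$ is a unit multiple of $\theta_1-\theta_2$. Thus $\theta\mapsto\theta^*$ is a bijection from $\Theta$ onto the set of all roots of $F-g$. It is $G$-equivariant by uniqueness. Galois theory gives the stated isomorphism over the fraction field of $R^h$, and it descends to some $W$.
\end{proof}

\subsection{Transferring singularities to a model}\label{sec-transfer}
Let $f':X'\to B'$ be a model as in part (1) or part (2) of the theorem.

\subsubsection{The model dominates $f$}
By Assertion \ref{as-abelian}, the map $X'\dashrightarrow A$ is a morphism. The map $B'\dashrightarrow B$ is a morphism too. In case (2) this follows from the same assertion. In case (1), let $\Gamma\subset B'\times B$ be its graph. The variety $X'$ maps onto $\Gamma$ with fibers of dimension at least $d$. Since $f'$ is equidimensional, $\Gamma\to B'$ is finite, and hence an isomorphism.

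Let $Y$ be the normalization of $B'\times A_0$ in $L$. Then $f'$ factors as
\[ X'\stackrel{h}{\longrightarrow}Y\longrightarrow B', \]
where $h$ is a modification and $Y\to B'$ is equidimensional.

\subsubsection{Local description}\label{sec-local}
For a subgroup $H\subset G$, let $Z_H$ be the normalization of $B'$ in $\widetilde K^H$. Put $Y_H=Z_H\times_BW$. The morphism $W\to B$ is smooth, so $Y_H$ is normal. By Lemma~\ref{lem-split} we have $Y\times_AW\cong\coprod_HY_H$. We thus get morphisms
\[ Z_H\xleftarrow{\ \text{smooth}\ }Y_H\xrightarrow{\ \text{\'etale}\ }Y \]
over $B'$.

Let $z\in Z_H$ be a point of codimension $c$ whose image in $B$ specializes to $0$. The image of $W$ in $B$ is open and contains $0$, so the fiber of $Y_H$ over $z$ is not empty. Choose a generic point of this fiber, and let $y\in Y$ be its image. We say that $y$ \emph{corresponds} to $z$. The two morphisms above give the following properties.
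\begin{enumerate}
\item[(a)] The point $y$ has codimension $c$. It is a generic point of the fiber of $Y$ over a point of codimension $c$ in $B'$.
\item[(b)] The ring $\cO_{Y,y}$ is $\QQ$-Gorenstein if and only if $\cO_{Z_H,z}$ is. The same holds for regularity of the punctured spectrum.
\item[(c)] If these rings are $\QQ$-Gorenstein, then each divisor centered at $z$ gives a divisor centered at $y$ with the same log discrepancy.
\end{enumerate}

\subsection{Equidimensional models}
We prove part (1). Let $S$ be the spectrum of the local ring of $B$ at the generic point of the component of $\{x_1=x_2=0\}$ through $0$. Put $S'=B'\times_BS$. Choose any $\rho$ of irrational slope, and let $u,v\in N=\ZZ^2$ be the rays of $S'$ adjacent to it, ordered so that $n=\det(u,v)>0$.

\subsubsection{Choosing the cover}
There is a vector $w=\alpha u+\beta v\in N$, with $0<\alpha,\beta\leq1$, such that neither $u$ nor $v$ lies in
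\[ N'=\ZZ w+pN. \]
If $p\nmid n$, take $w=u+v$. If $p\mid n$, then $u$ and $v$ span the same line modulo $p$. In that case take $w$ with $\det(u,w)=1$, so that $\beta=1/n$, and add a multiple of $u$ to get $0<\alpha\leq1$.

The primitive vectors of $N'$ on the two rays are therefore $u'=pu$ and $v'=pv$, and
\[ w=\frac\alpha p\,u'+\frac\beta p\,v'. \]
Since $pN\subset N'$, the field $K_{N'}$ equals $\widetilde K^H$ for some $H$. The surface $Z$ of Lemma~\ref{lem-surface} is $Z_H\times_BS$. Let $z\in Z_H$ be the point of codimension two given by that lemma, and let $y\in Y$ correspond to it.

\subsubsection{Conclusion of part (1)}
By (a), the point $y$ is generic in a $d$-dimensional fiber of $Y\to B'$. The fibers of $f'$ also have dimension $d$, so $h^{-1}(y)$ is finite. By Zariski's main theorem, $h$ is an isomorphism over $y$. In particular $Y$ is $\QQ$-Gorenstein at $y$, and by (b) so is $Z_H$ at $z$.

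Apply Lemma~\ref{lem-surface} to the primitive vector of $N'$ on the ray of $w$. It gives a divisor centered at $z$ with log discrepancy at most $(\alpha+\beta)/p\leq2/p$. By (c), $\mld(X')\leq2/p$. \qed

\subsection{Toroidal models}
We prove part (2). Let $D\subset B'$ be as in $(*)$, and write $\widetilde Z$ for the normalization of $B'$ in $\widetilde K$. Thus $Z_H=\widetilde Z/H$.

\subsubsection{Finding a fixed point}
Take a monomial valuation of $k(B)$ centered at $0$ for which the values of $x_1,\ldots,x_m$ are linearly independent over $\QQ$. Its residue field is $k$, so its center $b\in B'$ is a closed point over $0$. The valuation is totally ramified in $\widetilde K$, and hence has a unique extension. The center $\tilde b\in\widetilde Z$ of this extension is fixed by $G$. It is therefore the only point over $b$.

\subsubsection{Applying Abhyankar's lemma}
Let $P\not\subset D$ be a prime divisor through $b$. Suppose that a codimension one point of $\widetilde Z$ were ramified over $P$. The corresponding point of $Y$ would be the generic point of a divisor with multiplicity greater than one over $P$. Since $h$ is an isomorphism over points of codimension one, this contradicts $(*)$.

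By purity of the branch locus, $\widetilde Z\to B'$ is \'etale outside $D$ near $b$. Suppose $D$ has $j$ branches at $b$, with equations $t_1,\ldots,t_j$ in the henselization. By Abhyankar's lemma \cite{GM}, the local fundamental group of the complement of $D$ is $\widehat\ZZ^{\,j}$, and every cover is dominated by one obtained by extracting roots of the $t_i$.

The group $G\cong(\ZZ/p)^m$ is a quotient of $\widehat\ZZ^{\,j}$. Hence $j=m$, and the cover is obtained by adjoining $t_1^{1/p},\ldots,t_m^{1/p}$. So $\widetilde Z$ is nonsingular at $\tilde b$, and in these coordinates $G$ acts as the full diagonal group $\mu_p^m$.

\subsubsection{Conclusion of part (2)}
Fix $c$ with $2\leq c\leq m$. Let $H\subset G$ be generated by the element that multiplies the first $c$ coordinates by the same primitive $p$-th root of unity and fixes the others. Let $z\in Z_H$ be the image of the generic point of the component of $\widetilde Z^H$ through $\tilde b$.

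Transversally to this locus, $Z_H$ has the isolated quotient singularity $\frac1p(1,\ldots,1)$ of dimension $c$. Blowing it up gives a divisor of log discrepancy $c/p$. Let $y\in Y$ correspond to $z$. By (b) and (c), the scheme $\Spec\cO_{Y,y}$ is $\QQ$-Gorenstein, it is regular outside $y$, and there is a divisor $E$ centered at $y$ with $a_Y(E)=c/p$.

Suppose that no prime divisor of $X'$ has center $y$. Then $E$ is exceptional over $X'$. Moreover, every prime divisor of $X'\times_Y\Spec\cO_{Y,y}$ is centered at a regular point of $Y$, so it has log discrepancy at least one over $Y$. Assertion \ref{as-compare} gives
\[ \mld(X')\leq a_{X'}(E)\leq c/p\leq m/p, \]
contrary to the hypothesis.

So some prime divisor of $X'$ has center $y$. By (a), its image in $B'$ has codimension $c$. This completes the proof of Theorem~\ref{th-main}. \qed

\subsubsection{Remark}
The toroidal hypothesis entered only through $(*)$. Thus part (2) holds whenever $B'$ is nonsingular and the multiple fibers in codimension one lie over a normal crossings divisor.

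\section{Proof of Theorem \ref{th-cyclic}}

\subsection{Cones without small discrepancies}
Let $0<\epsilon\leq1$, and let $u,v$ be independent primitive vectors in a lattice $\Lambda$ of rank two. We call $(u,v)$ an \emph{$\epsilon$-pair} if every $\alpha u+\beta v\in\Lambda$ with $\alpha,\beta>0$ satisfies $\alpha+\beta\geq\epsilon$. It suffices to test primitive vectors. The following lemma is a familiar consequence of the flatness theorem for lattice-free convex sets.

\begin{lem}\label{lem-flat}
If $(u,v)$ is an $\epsilon$-pair, there is a nonzero homomorphism $\mu:\Lambda\to\ZZ$ with $0\leq\mu(u),\mu(v)\leq3/\epsilon^2$.
\end{lem}

\begin{proof}
The triangle with vertices $0,\epsilon u,\epsilon v$ has no interior lattice point. A planar convex body with this property has lattice width at most $1+2/\sqrt3<3$, by \cite{Hur}. So there is a primitive $\mu$ such that $|\mu(u)|$, $|\mu(v)|$ and $|\mu(u)-\mu(v)|$ are at most $3/\epsilon$. If $\mu(u)\mu(v)\geq0$, then $\mu$ or $-\mu$ will do.

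Otherwise put $n=|\det(u,v)|$. The vector $|\mu(v)|u+|\mu(u)|v$ is $n$ times a generator of $\ker\mu$. Applying the hypothesis to that generator gives
\[ \epsilon\leq\frac{|\mu(u)|+|\mu(v)|}{n}\leq\frac3{\epsilon n}. \]
Thus $n\leq3/\epsilon^2$, and we can use $\pm\det(u,\cdot)$ in place of $\mu$.
\end{proof}

\subsection{A real quadratic lattice}
Let $O=\ZZ[\sqrt2]\subset\RR$, with conjugation $w\mapsto\bar w$. Embed $O$ in $\RR^2$ by $w\mapsto(w,\bar w)$.

\begin{lem}\label{lem-norm}
Let $(u,v)$ be an $\epsilon$-pair in $O$ with $u,v>0$ and $\bar u\bar v<0$. Put $C=12/\epsilon^2$. After possibly exchanging $u$ and $v$, there is a nonzero $\lambda\in O$ such that
\[ |\Nm u|\leq C^2,\qquad|\Nm\lambda|\leq C^2,\qquad0\leq\Tr(\lambda v)\leq C. \]
\end{lem}

\begin{proof}
The dual of $O$ under the trace form is $\frac1{2\sqrt2}O\subset\frac14O$. By Lemma~\ref{lem-flat}, there is a nonzero $\lambda\in O$ with $\Tr(\lambda u)$ and $\Tr(\lambda v)$ in $[0,C]$.

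The vector $(1,0)\in\RR^2$ is a positive combination of $u$ and $v$, so $\lambda>0$. Since $\bar u\bar v<0$, we may assume that $\bar\lambda\bar u>0$. Then $\lambda u$ is totally positive, and
\[ 0<\Nm(\lambda u)\leq\Tr(\lambda u)^2/4\leq C^2. \]
As $\Nm\lambda$ and $\Nm u$ are nonzero integers, both are at most $C^2$ in absolute value.
\end{proof}

\subsection{Conclusion of the proof}
Let $S$ be the spectrum of the local ring of $\bA^2$ at the origin, with parameters $x,y$. Identify $N=\ZZ^2$ with $O$ by
\[ (a,b)\mapsto a+b(1+\sqrt2). \]
The nonzero lattice points of $\sigma$ become positive real numbers. The vector $\rho=(\sqrt2-1,1)$ that defines $\nu$ goes to the ray through $(1,0)\in\RR^2$.

The extension in the theorem is $K_{N'}$, where
\[ N'=\{(a,b):a+qb\equiv0\pmod p\}. \]
Since $q^2\equiv2q+1$, this is the kernel of the ring homomorphism $O\to\ZZ/p$ that sends $1+\sqrt2$ to $q$. The ring $O$ is a principal ideal domain, so $N'=\pi O$ with $\pi>0$ and $|\Nm\pi|=p$.

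\subsubsection{An equation for the exceptional primes}
Put $\epsilon=T^{-1/30}$ and $C=12T^{1/15}$. Suppose that $C^2<p\leq T$, and that the conclusion of the theorem fails for some $q$ and $B'$.

Let $u,v$ be the rays of $B'\times_{\bA^2}S$ adjacent to $\rho$, and let $u',v'$ be the primitive vectors of $N'$ on them. Then $u,v>0$ and $\bar u\bar v<0$. By Lemma~\ref{lem-surface}, applied to $N$ and to $N'$, both $(u,v)$ and $(u'/\pi,v'/\pi)$ are $\epsilon$-pairs in $O$. Both satisfy the sign conditions of Lemma~\ref{lem-norm}.

Apply that lemma to $(u,v)$, and let $\lambda$ be the element it provides. Since $|\Nm u|\leq C^2<p$, we have $u\notin\pi O$. Hence $u'=pu$, and $|\Nm(u'/\pi)|\geq p>C^2$.

The lemma applied to the second pair therefore gives $|\Nm(v'/\pi)|\leq C^2$. This excludes $v'=pv$, so $v'=v$. Writing $\lambda v=a+b\sqrt2$, we obtain
\begin{equation}\label{eq-prime}
a^2-2b^2=lp,\qquad0\leq a\leq C,\qquad1\leq|l|\leq C^4.
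\end{equation}

\subsubsection{Counting}
From \eqref{eq-prime} and $p\leq T$ we get $|b|\leq C^2\sqrt T$. The triple $(a,b,l)$ determines $p$, and the number of such triples is
\[ O(C^7\sqrt T)=O(T^{29/30}). \]
There are only $O(T^{2/15})$ primes $p\leq C^2$. This completes the proof of Theorem~\ref{th-cyclic}. \qed

\end{document}
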